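\documentclass[preprint,amsmath,amssymb,aps]{revtex4}
\usepackage{slashed}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\re{\mathrm{Re}\,}
\def\tr{\mathrm{tr}}
\def\M{\mathcal{M}}
\begin{document}
\title{Neutral Trilinear Gauge Boson Couplings from an Arbitrary Fermion
Sector and Their Bound by the Oblique Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the CP even $\gamma^\star Z\gamma$, $Z^\star Z\gamma$,
$\gamma^\star ZZ$ and $Z^\star ZZ$ vertices induced at one loop by an
arbitrary anomaly free set of fermions, and reduce all four to one
Feynman parameter integral. For a heavy sector that does not mix with
the known fermions, we prove that the low energy couplings
$h_3^{\gamma,Z}$ and $f_5^{\gamma,Z}$ cannot exceed $6.2\,\tau\,(W+Y)$
in magnitude. Here $W$ and $Y$ are the oblique parameters generated by
the same fermions, and $\tau$ is the largest difference in $T_3$ between
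fields that mix. The bound holds for any number of fermions and to all
orders in their Higgs induced mass terms. For vector-like multiplets we
extend the known equal mass dimension eight matching to arbitrary masses
and momenta. We apply the results to the MSSM and to Little Higgs models,
where we find a top partner threshold that is missing from earlier tables.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
The production of $Z\gamma$ and $ZZ$ pairs at the Large Hadron Collider
(LHC) is sensitive to vertices with three neutral gauge bosons
\cite{vertex}, which the Standard Model (SM) lacks at tree level. The
limits on the CP even couplings $h_3^{\gamma,Z}$ have reached a few times
$10^{-4}$ \cite{cms}. In a renormalizable theory these couplings first
arise from fermion triangles \cite{rosenberg,dedes}. The contributions of
the SM and of its minimal supersymmetric extension (MSSM) were calculated
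in Refs.~\cite{glr,choudhury}. Dutta, Goyal and Mamta \cite{dgm} extended
the calculation to the Littlest Higgs model without (LH) and with (LHT)
T-parity and to the $SU(3)$ simple group model. They evaluated
Passarino-Veltman expressions at chosen parameter points.

More recent work uses effective field theory, in which the vertices come
from operators of dimension eight \cite{eft}. Cepedello {\it et al.}
\cite{cepedello} matched pairs of vector-like multiplets onto these
operators, and Ellis {\it et al.} \cite{ellis} did so for a doublet and a
singlet. In both papers the two fermions either have a common mass or one
of them is massless. The results are of leading order in the momenta and
in the Higgs expectation value $v$. Beis and Dedes \cite{beis} showed
that mixing with SM fermions also gives loop effects of dimension six.
The couplings are small in these examples, but they grow with the number
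of fermions, their charges and their Yukawa couplings. Examples therefore
do not settle how large they can be.

In this paper we treat a general fermion sector. Our main result is the
inequality (\ref{bound}), which limits all four low energy couplings in
terms of the gauge boson self energies. We know of no earlier bound of
this kind. Our second result, Eqs.~(\ref{v2}) and (\ref{dim8}), gives the
couplings of arbitrary vector-like multiplets at order $v^2$ without
assuming equal masses. In section II we state the general formula, apply
it to the various models and give the bound. In section III we discuss
the consequences. The proofs are in the Appendices.

\section{Neutral gauge-boson couplings}
\label{ngbc}
Let $Z^\alpha(p_1)$ and $A^\beta(p_2)$ be on shell and let $B^\mu(p_3)$
couple to a conserved current, where $A,B\in\{\gamma,Z\}$. All momenta
are incoming and $s=p_3^2$. The CP even one loop vertices are
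\be
\Gamma^{\mu\alpha\beta}_{BZ\gamma}
 =ie\,{\cal H}_3^B\,\epsilon^{\mu\beta\alpha\eta}p_{2\eta},\qquad
\Gamma^{\mu\alpha\beta}_{BZZ}
 =ie\,{\cal F}_5^B\,\epsilon^{\mu\alpha\beta\eta}(p_1-p_2)_\eta .
\ee
Bose symmetry and electromagnetic gauge invariance make them vanish at
$s=m_B^2$ \cite{vertex}, so we write
\be
{\cal H}_3^B=\frac{s-m_B^2}{m_Z^2}\,h_3^B,\qquad
{\cal F}_5^B=-\frac{s-m_B^2}{m_Z^2}\,f_5^B .
\ee
The signs of $h_3$ and $f_5$ are those of Ref.~\cite{glr}. Our
${\cal H}_3^Z$ is opposite in sign to that of Ref.~\cite{dgm}.

The fermions have masses $m_i$ and interactions
\be
{\cal L}_{\rm int}=\bar f_i\gamma^\mu
 \big(L^V_{ij}P_L+R^V_{ij}P_R\big)f_j\,V_\mu .
\ee
Here $L^\gamma=R^\gamma=eQ$. The Hermitian matrices $L^Z$ and $R^Z$ are
$g_Z(T_3-Qs_W^2)$ rotated to the mass basis, with $g_Z=e/(s_Wc_W)$, and
may be complex. Sums over fermions include color. For Majorana fermions
$R^V=-L^{V*}$, and every loop carries a factor $1/2$.

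It is useful to combine the two chiralities into the matrices
\be
G^V=\begin{pmatrix}L^V&0\\0&R^V\end{pmatrix},\qquad
\M=\begin{pmatrix}0&m\\m&0\end{pmatrix},\qquad
\Xi=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\ee
The matrix $\Xi$ commutes with $G^V$ and anticommutes with $\M$. Anomaly
cancellation reads $\tr(\Xi G^ZG^AG^B)=0$. We take matrix elements of
$G^V$ and $\Xi$ in the eigenbasis of $\M$, whose eigenvalues $\mu_i$ are
the masses taken with both signs.

We show in Appendix~\ref{app:loop} that
\be
{\cal H}_3^B=-\frac{\Phi_{\gamma B}}{4\pi^2e},\qquad
{\cal F}_5^B=-\frac{\Phi_{ZB}}{4\pi^2e},
\label{HF}
\ee
where
\be
\Phi_{AB}=\sum_{ijk}\re\!\big[(\Xi G^Z)_{jk}G^A_{ki}G^B_{ij}\big]
\int_x\frac{(\mu_j+\mu_k)(x_1\mu_i+x_2\mu_j+x_3\mu_k)-2x_2x_3m_Z^2}
{\Delta_0-x_2x_3m_Z^2-x_3x_1m_A^2-x_1x_2s-i0}.
\label{master}
\ee
Here $\Delta_0=x_1\mu_i^2+x_2\mu_j^2+x_3\mu_k^2$ and
$\int_x=\int_0^1d^3x\,\delta(1-x_1-x_2-x_3)$.

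Equation~(\ref{master}) describes the same diagrams as the
Passarino-Veltman expressions of Refs.~\cite{glr,choudhury,dgm}, but it
makes two properties explicit. First, the numerator does not depend on
$s$, so each term vanishes at large $s$. Second,
\be
(\mu_j+\mu_k)(\Xi G^Z)_{jk}=\big(\Xi\,[G^Z,\M]\big)_{jk}.
\label{goldstone}
\ee
This matrix is proportional to the coupling of the neutral Goldstone
boson, as the Ward identity \cite{dedes} suggests. Call a set of fields
connected by the mass matrix a {\em block}. When $m_Z$ is neglected in
the integral, Eq.~(\ref{goldstone}) allows us to subtract any constant
from the first factor $G^Z$ in each block.

If all the fermions are heavy compared with $\sqrt s$ and $m_Z$, the
couplings tend to constants, $h_3^B=\kappa_{\gamma B}$ and
$f_5^B=-\kappa_{ZB}$. The term linear in $s$ gives
\begin{align}
\kappa_{AB}&=-\frac{m_Z^2}{4\pi^2e}\sum_{ijk}
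 \re\!\big[(\Xi G^Z)_{jk}G^A_{ki}G^B_{ij}\big]\,K(\mu_i,\mu_j,\mu_k),
\label{kappa}\\
K(\mu_1,\mu_2,\mu_3)&=(\mu_2+\mu_3)\int_x
 \frac{x_1x_2\,(x_1\mu_1+x_2\mu_2+x_3\mu_3)}{\Delta_0^2}.
\label{K}
\end{align}
No expansion in the fermion mixing has been made here.

\subsection{Single fermion and SM contribution}
For an unmixed fermion with $L^Z,R^Z=g_Z(g_v\pm g_a)/2$ we need only
$K(m,m,m)=1/(12m^2)$ and $K(-m,m,m)=1/(60m^2)$. Its contribution is
\be
\big(h_3^\gamma,\ h_3^Z=-f_5^\gamma,\ f_5^Z\big)
=\frac{e^2g_a\,m_Z^2}{48\pi^2s_Wc_W\,m^2}
\left(-Q^2,\ -\frac{Qg_v}{2s_Wc_W},\
 \frac{5g_v^2+g_a^2}{20s_W^2c_W^2}\right).
\label{single}
\ee
This agrees with the leading terms of Eqs.~(9)--(11) of Ref.~\cite{glr}.
In the SM the light fermions enter Eq.~(\ref{master}) only through the
$m_Z^2$ term of the numerator. They drop out for $s\gg m_Z^2$, where the
top quark dominates.

\subsection{Vector-like fermion contribution}
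Consider any collection of multiplets with gauge invariant masses, which
we take diagonal and positive. The Higgs doublet connects pairs of
components $\psi_0,\psi_1$ with the same charge and
$T_3(\psi_0)=T_3(\psi_1)+\frac12$,
\be
-{\cal L}\supset M\bar\psi_0\psi_0+M'\bar\psi_1\psi_1
+\big(d_L\bar\psi_{0L}\psi_{1R}+d_R\bar\psi_{0R}\psi_{1L}+{\rm h.c.}\big).
\ee
Each of $d_L,d_R$ is $v/\sqrt2$ times a Yukawa coupling and a
Clebsch-Gordan coefficient. A field may belong to many pairs. Let $A_n$
and $B_n$ be the vector couplings of $\psi_n$ to the bosons $A$ and $B$.
Define
\be
I_{n_1n_2n_3}(s)=\int_x\frac{\Delta_0}{\Delta_0-x_1x_2s-i0},
\label{I}
\ee
where the mass that accompanies $x_a$ in $\Delta_0$ is that of
$\psi_{n_a}$. For $m_Z\ll M,M'$ and $s$ away from the thresholds, we find
at order $v^2$ (Appendix~\ref{app:vl})
\begin{align}
\Phi_{AB}=\frac{g_Z}{2}\sum_{\rm pairs}\frac{|d_L|^2-|d_R|^2}{M'^2-M^2}
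\Big\{&A_0B_0(I_{001}+I_{010}-2I_{000})+A_1B_0(I_{101}-I_{001})
\nonumber\\
+\,&A_0B_1(I_{110}-I_{010})+A_1B_1(2I_{111}-I_{101}-I_{110})\Big\}.
\label{v2}
\end{align}

The low energy limit is the dimension eight matching for arbitrary masses,
\be
\kappa_{AB}=\frac{m_Z^2}{96\pi^2s_Wc_W}\sum_{\rm pairs}
\frac{|d_L|^2-|d_R|^2}{M^2M'^2}\sum_{n,n'=0}^1w_{nn'}(z)\,A_nB_{n'},
\qquad z=\frac{M'^2}{M^2}.
\label{dim8}
\ee
The weights are $w_{nn'}=z\int_0^1dy\,P_{nn'}(y)/(1-y+zy)^2$, with
\be
\begin{aligned}
P_{00}&=(1-y)^3(1+y),&\qquad P_{10}&=y(1-y)^2(2+y),\\
P_{11}&=y^3(2-y),& P_{01}&=y^2(1-y)(3-y).
\end{aligned}
\label{P}
\ee
These polynomials are non-negative and add up to one, so the same is true
of the weights. Explicitly, $w_{11}(z)=w_{00}(1/z)$,
$w_{01}(z)=w_{10}(1/z)$ and
\begin{align}
w_{00}&=\frac{z(3z^3-4z^2-13z+2)}{3(z-1)^4}
 +\frac{2z^3(3-z)\ln z}{(z-1)^5},\\
w_{10}&=-\frac{2z(7z^2-11z-2)}{3(z-1)^4}
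 +\frac{2z^2(z^2-3)\ln z}{(z-1)^5}.
\end{align}

At equal masses $w_{00}=w_{11}=3/10$ and $w_{10}=w_{01}=1/5$. Take a
doublet of hypercharge $-1/2$ and a singlet of hypercharge $-1$. The
hypercharge, mixed and isospin parts of the inner sum in
Eq.~(\ref{dim8}) are then in the ratio $23:7:3$. Replacing the singlet
by a triplet gives $69:-39:49$. Both agree with the ratios
$c_{DB\tilde B}:-\frac12c_{DW\tilde B}:c_{DW\tilde W}$ of
Ref.~\cite{cepedello}, with the gauge couplings removed. Our overall
normalization is that of Ref.~\cite{glr}. It is twice what we obtain from
Eqs.~(2.11) and (3.2)--(3.4) of Ref.~\cite{cepedello} with $v=246$~GeV.

The relation $h_3^Z=-f_5^\gamma$ was found for a single fermion
\cite{glr} and, in operator form, for degenerate pairs \cite{cepedello}.
Equation~(\ref{dim8}) gives its violation,
\be
h_3^Z+f_5^\gamma=\frac{g_Z^2m_Z^2}{96\pi^2}\sum_{\rm pairs}
Q\big(|d_L|^2-|d_R|^2\big)\int_0^1
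\frac{y(1-y)(1-2y)\,dy}{[(1-y)M^2+yM'^2]^2}.
\label{viol}
\ee
Comparing $y$ with $1-y$ shows that the integral has the sign of $M'-M$.
It vanishes only at equal masses.

\subsection{MSSM}
The charged wino and higgsino form a pair with
$|d_L|^2-|d_R|^2=2m_W^2\cos2\beta$. The neutral Dirac higgsino forms one
pair with the neutral wino and one with the bino. For these the same
quantity is $m_W^2\cos2\beta$ and $m_Z^2s_W^2\cos2\beta$. Let $\mu_H$ be
the higgsino mass, and put $z_{\tilde W}=|\mu_H/M_{\tilde W}|^2$ and
$z_{\tilde B}=|\mu_H/M_{\tilde B}|^2$. Then
\begin{align}
\kappa_{AB}=\frac{m_Z^2m_W^2\cos2\beta}{96\pi^2s_Wc_W|\mu_H|^4}
\Big\{&2z_{\tilde W}\sum_{nn'}w_{nn'}(z_{\tilde W})A_nB_{n'}\nonumber\\
&+\delta_{AZ}\delta_{BZ}\frac{g_Z^2}{4}
\Big[z_{\tilde W}w_{11}(z_{\tilde W})
+\frac{s_W^2}{c_W^2}z_{\tilde B}w_{11}(z_{\tilde B})\Big]\Big\}.
\end{align}
In the first line the photon couplings are $e$. The $Z$ couplings are
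$g_Zc_W^2$ for $n=0$ and $g_Z(c_W^2-\frac12)$ for $n=1$. At this order
the result does not depend on the phases of the mass parameters.

\subsection{LH and LHT contribution}
In these models the left handed top mixes with a singlet partner $T$,
which in the LHT is the T-even one \cite{lh}. The couplings have the form
$R^V=R_V\mathbf 1$ and $L^V=R_V\mathbf 1+D_VP$, where
\be
R_\gamma=eQ,\qquad R_Z=-g_ZQs_W^2,\qquad D_\gamma=0,\qquad D_Z=g_ZT_3 .
\ee
The matrix $P$ projects on the doublet field. Labelling $t$ by $0$ and
$T$ by $1$, its diagonal entries are $\pi_0=1-s_L^2$ and $\pi_1=s_L^2$.
Here $s_L\simeq r^2v/[(1+r^2)f]$, where $r=\lambda_1/\lambda_2$ is the
ratio of the top sector Yukawa couplings and $f$ is the symmetry breaking
scale. As in Ref.~\cite{dgm}, we omit the mixing of the $Z$ with heavy
gauge bosons.

We neglect $m_Z$ in the loop, so the couplings at the first vertex may be
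replaced by $L=D_ZP$ and $R=0$. Since $P$ has rank one,
$|P_{ij}|^2=\pi_i\pi_j$ and $P_{jk}P_{ki}P_{ij}=\pi_i\pi_j\pi_k$. The
chiral form (\ref{chiral}) of Eq.~(\ref{master}) then gives, to all
orders in $s_L$,
\begin{align}
\Phi_{AB}=N_cD_Z\Big\{&2R_AR_B\sum_i\pi_iI_{iii}
+\sum_{ij}\pi_i\pi_j\big(R_AD_BI_{iji}+D_AR_BI_{iij}\big)\nonumber\\
&+D_AD_B\sum_{ijk}\pi_i\pi_j\pi_k\int_x
\frac{x_2m_j^2+x_3m_k^2}{\Delta_0-x_1x_2s-i0}\Big\},
\label{LH}
\end{align}
where the integrals (\ref{I}) now contain the physical masses. The same
formula applies to each singlet partner of the $SU(3)$ model. In
particular, with $F(t)=t^{-1}\arcsin^2\!\sqrt t$,
\be
{\cal H}_3^\gamma=-\frac{2\alpha}{3\pi s_Wc_W}
\left[(1-s_L^2)\,F\Big(\frac{s}{4m_t^2}\Big)
+s_L^2\,F\Big(\frac{s}{4M_T^2}\Big)\right].
\label{H3}
\ee

For $m_t\to0$ and to first order in $s_L^2$, the braces in Eq.~(\ref{LH})
become
\be
s_L^2\big[2R_AR_BI_{111}+R_AD_B(I_{010}+I_{101})
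+D_AR_B(I_{001}+I_{110})+D_AD_B(I_{010}+I_{001})\big].
\label{LH0}
\ee
With $\sigma=s/M_T^2+i0=4\sin^2\theta$, the integrals are
\begin{gather}
I_{111}=\frac{2\theta^2}{\sigma},\qquad
I_{110}=\frac{8(\theta^2-\theta\sin2\theta+\sin^2\theta)}{\sigma^2},
\nonumber\\
I_{010}=\frac1\sigma+\frac{1-\sigma}{\sigma^2}\ln(1-\sigma),\qquad
I_{101}=\frac{{\rm Li}_2(\sigma)}{\sigma}-I_{010},\nonumber\\
I_{001}=\frac{2+\sigma}{\sigma^2}
\Big[{\rm Li}_2(1+\sigma)-\frac{\pi^2}{6}\Big]
+\frac{2\ln(-\sigma)-2}{\sigma}.
\label{closed}
\end{gather}

\subsection{Bound for an arbitrary heavy sector}
Now take any finite anomaly free set of massive fermions that does not
mix with the SM ones. It may be vector-like or chiral, Dirac or Majorana.
Let $\tau$ be the largest difference of $T_3$ eigenvalues within one
block, counting both chiralities. For Dirac doublets and singlets, with
each singlet coupled to doublets of one hypercharge, $\tau=1/2$. For the
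MSSM $\tau=1$.

Let $E_V=\frac12m_W^2\Pi_{VV}''(0)$, where $\Pi_{VV}$ is the self energy
that these fermions induce for the canonically normalized field $V$. It
is given in Eq.~(\ref{E}) and is non-negative. For $V=W^3$ and for the
hypercharge field, $E_V$ is the contribution to the oblique parameters
$W$ and $Y$ of Ref.~\cite{oblique}. Since the rotation to $\gamma,Z$ is
orthogonal,
\be
E_\gamma+E_Z=W+Y .
\ee
We prove in Appendix~\ref{app:bound} that
\be
\boxed{\;|\kappa_{AB}|\le\frac{2\,\tau\,C_{AB}}{s_Wc_W^3}\sqrt{E_AE_B},
\qquad C_{\gamma\gamma}=\frac58,\quad C_{\gamma Z}=C_{ZZ}=1,\quad
C_{Z\gamma}=\frac32\;}
\label{bound}
\ee
The constants do not depend on the number of fermions or on their
charges, masses, mixing angles and phases.

The value $5/8$ is optimal. By Eqs.~(\ref{single}) and (\ref{E}) it is
approached when one charged fermion with $|g_a|=\tau$ is much lighter
than the others. Taking its charge large shows that none of the other
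three constants can be lowered below $5/8$.

For vector-like fermions with small mixing there is a stronger bound. Let
\be
\omega=\max_\psi\sum_{\psi'}\frac{\big||d_L|^2-|d_R|^2\big|}{M_{\psi'}^2},
\ee
where $\psi'$ runs over the fields paired with $\psi$. Then the dimension
eight coefficients (\ref{dim8}) obey (Appendix~\ref{app:vl})
\be
|\kappa_{AB}|\le\frac{5\,\omega}{8s_Wc_W^3}\sqrt{E_AE_B}\,.
\label{bound8}
\ee

\section{Results and Discussion}
\label{results}
The numbers below follow from the closed formulas of Sec.~\ref{ngbc},
with $\alpha=1/128$, $s_W^2=0.231$ and $v=246$~GeV. Using
$\sqrt{E_\gamma E_Z}\le(W+Y)/2$, Eq.~(\ref{bound}) gives
\be
\big(|h_3^\gamma|,\ |h_3^Z|,\ |f_5^\gamma|,\ |f_5^Z|\big)
\le(3.9,\ 3.1,\ 4.7,\ 6.2)\;\tau\,(W+Y).
\ee
A neutral trilinear coupling from heavy fermions must therefore come with
a correction to the gauge boson propagators. Each block contributes
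non-negatively to $W+Y$, so adding further blocks cannot cancel it.

Drell-Yan data probe $W$ and $Y$ at the $10^{-4}$ level \cite{dy}. As an
illustration take $W+Y\le3\times10^{-4}$. For $\tau=1/2$ we obtain
$|h_3^\gamma|<6\times10^{-4}$ and $|h_3^Z|<5\times10^{-4}$, whatever the
Yukawa couplings. These values are about twice the CMS limits of
$3.5\times10^{-4}$ and $2.2\times10^{-4}$ \cite{cms}. Next take any
number of separate Dirac doublet-singlet pairs, of any hypercharge, with
Yukawa couplings up to one and masses above 1~TeV. Then $\omega<0.031$,
and Eq.~(\ref{bound8}) puts all four couplings below $2\times10^{-5}$.
Large charges or multiplicities cannot bring such a sector within present
reach without exceeding the assumed value of $W+Y$.

Equation~(\ref{dim8}) also shows what equal mass benchmarks miss. The
scale that suppresses the couplings is $M^2M'^2$ for every mass ratio.
The ratio affects only a weighted average of charges, which tends to the
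charges of the lighter fermion when the masses are far apart. By
Eq.~(\ref{viol}), a non-zero $h_3^Z+f_5^\gamma$ at this order requires a
mass splitting.

\begin{table}[t]
\begin{tabular}{||c|c||c|c|c||}
\hline\hline
$r$&$M_T$ (GeV)&Eq.~(\ref{H3})&Eq.~(\ref{H3}) with $F(1)\to\frac12$
&Ref.~\cite{dgm}\\
\hline
1&711.4&$-1.7-14.6\,i$&$3.0-14.6\,i$&$3.7-14.2\,i$\\
3&1185.6&$-16.1-5.6\,i$&$-0.9-5.6\,i$&$-0.6-5.5\,i$\\
5&1849.6&$-19.9-2.6\,i$&$-2.5-2.6\,i$&$-2.4-2.6\,i$\\
\hline\hline
\end{tabular}
\caption{\label{tab}{\em ${\cal H}_3^\gamma$ in units of $10^{-4}$ at
$\sqrt s=2M_T$ in the LHT model, for $f=500$~GeV and $m_t=175$~GeV. Our
entries neglect $m_Z$ in the loop. Widths are neglected throughout.}}
\end{table}

For the Little Higgs models, Eq.~(\ref{H3}) gives
${\cal H}_3^\gamma=-97\times10^{-4}$ at $\sqrt s=2m_t$ and $s_L\to0$.
This is close to the value $-94\times10^{-4}$ of Ref.~\cite{dgm}, which
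retains $m_Z$. At $\sqrt s=2M_T$ the results differ, as Table~\ref{tab}
shows. The published entries are approximately recovered if the $T$ loop
function $F(1)=\pi^2/4$ is replaced by the constant $1/2$. This suggests
that the triangle with three $T$ lines was left out there and that its
share of the anomaly remained uncancelled. For $r=5$ our real part is
about eight times larger. In the limit (\ref{LH0}) the four threshold
values are
\be
\big({\cal H}_3^\gamma,{\cal H}_3^Z,{\cal F}_5^\gamma,{\cal F}_5^Z\big)
=10^{-4}s_L^2\,\big(-97.1,\ \ 17.1-76.2\,i,\ -85.3-22.8\,i,\ \
30.5-59.6\,i\big).
\ee

All our results are at one loop and concern the CP even vertices. The
bounds apply to the low energy constants of a sector that does not mix
with SM fermions. Near a threshold, or when such mixing is present,
Eq.~(\ref{master}) should be used instead. We have not determined the
optimal values of $C_{\gamma Z}$, $C_{Z\gamma}$ and $C_{ZZ}$.

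\appendix
\section{The fermion triangle}
\label{app:loop}
Let vertex $a=1,2,3$ carry momentum $p_a$, polarization $e_a$ with
$e_a\cdot p_a=0$, and coupling $g^a=L^aP_L+R^aP_R$. The propagator
opposite to it has momentum $k_a$ and mass $m_a$. Throughout, $(a,b,c)$
is a cyclic permutation of $(1,2,3)$, so that $p_a=k_b-k_c$. The three
propagators have flavors $i,j,k$, and the three couplings have indices
$jk$, $ki$, $ij$. We use
$\tr(\gamma^\alpha\gamma^\beta\gamma^\mu\gamma^\eta\gamma_5)
=-4i\epsilon^{\alpha\beta\mu\eta}$ and write
$[k]=\epsilon_{\alpha\beta\mu\eta}e_1^\alpha e_2^\beta e_3^\mu k^\eta$.

The direct diagram contributes to $i\Gamma$ the amount
\be
\sum_{ijk}\int\frac{d^4k}{(2\pi)^4}\,
\frac{\tr\big\{\slashed e_1g^1(\slashed k_3+m_3)\slashed e_2g^2
(\slashed k_1+m_1)\slashed e_3g^3(\slashed k_2+m_2)\big\}}
{\prod_a(k_a^2-m_a^2)} .
\ee
Define $T(k)$ by
$\tr(\slashed e_1\slashed k_3\slashed e_2\slashed k_1\slashed e_3
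\slashed k_2\gamma_5)=-4iT(k)$. Let $t_0=L^1L^2L^3-R^1R^2R^3$, and let
$t_a$ be $t_0$ with $L^a$ and $R^a$ interchanged. The $\epsilon$ part of
the trace is
\be
-2i\Big\{t_0T(k)+\sum_at_am_bm_c[k_a]\Big\}.
\ee
Anomaly cancellation gives $\sum_{ijk}t_0=0$. The summed integrand
therefore falls as $k^{-5}$, and the loop momentum may be shifted.

Introduce Feynman parameters and put $k_a=\ell+q_a$, where
\be
q_a=x_bp_c-x_cp_b,\qquad \sum_ax_aq_a=0,\qquad p_a=q_b-q_c .
\ee
Let $u_a=x_bx_cp_a^2$, $U=\sum_au_a=\sum_ax_aq_a^2$ and
$\Delta=\Delta_0-U$. The denominator becomes $(\ell^2-\Delta)^3$.
Averaging over the direction of $\ell$ sends
$\slashed\ell\slashed e\slashed\ell$ to $-\frac12\ell^2\slashed e$, and
hence $T(k)$ to $T(q)-\frac12\ell^2\sum_a[q_a]$.

We claim that
\be
T(q)=\sum_au_a[q_a].
\label{Tq}
\ee
By continuity we may assume that the momenta span a non-degenerate plane.
Split each $e_a$ into its parts in this plane and normal to it. Both
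sides vanish unless exactly one polarization lies in the plane, and by
cyclic symmetry we may take it to be $e_1$. Put $n_a=q_a^2$ and
$\sigma_a=q_b\cdot q_c$. Coplanarity gives
$\slashed q_3\slashed q_1\slashed q_2=\slashed r$ with
$r=\sigma_2q_2+\sigma_3q_3-\sigma_1q_1$. Hence
\be
T(q)=-[r],\qquad r\cdot p_1=n_2\sigma_2-n_3\sigma_3 .
\ee
On the other hand $\sum_{a'}x_{a'}(q_a-q_{a'})^2=n_a+U$, which implies
$\sum_au_aq_a=\sum_ax_an_a(q_b+q_c)$. Therefore
\be
p_1\cdot\sum_au_aq_a
=n_2\big\{x_1n_1+x_2(\sigma_1-\sigma_2+\sigma_3-n_3)\big\}
-(2\leftrightarrow3).
\ee
Contracting $\sum_ax_aq_a=0$ with $q_1$ and with $q_3$ reduces the braces
to $-\sigma_2-(x_2+x_3)n_3$. The right side is thus
$n_3\sigma_3-n_2\sigma_2$. It follows that $r+\sum_au_aq_a$ lies in the
plane and is orthogonal to $p_1$. It is then parallel to $e_1$, which
proves Eq.~(\ref{Tq}).

The exchange diagram reverses the signs of both $[\,\cdot\,]$ and $q_a$,
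and conjugates the couplings. Adding it and integrating over $\ell$ gives
\be
\Gamma=\frac{i}{4\pi^2}\sum_{ijk}\int_x\sum_a[q_a]
\left\{\frac{t_0u_a+t_am_bm_c}{\Delta}-t_0\ln\Delta\right\},
\ee
where $t_0$ and $t_a$ now stand for their real parts. Eliminate $p_3$ and
call $i\Phi_{123}/(4\pi^2)$ the coefficient of $[p_2]$. Bose symmetry
gives
\be
\Gamma=\frac{i}{4\pi^2}\big(\Phi_{123}[p_2]-\Phi_{213}[p_1]\big).
\label{two}
\ee
The coefficients of $p_2$ in $q_1,q_2,q_3$ are $x_1-1,x_1,x_1$. To remove
the logarithm, write
$3x_1-1=(\partial_2-\partial_1)(x_1x_2)+(\partial_3-\partial_1)(x_1x_3)$
and integrate by parts. There are no boundary terms, and
\be
\int_x(1-3x_1)\ln\Delta
=\int_x\frac{x_1(\Delta-U)-x_1m_1^2+u_2+u_3}{\Delta}.
\ee
Adding $(x_1U-u_1)/\Delta$, the full coefficient of $t_0$ is
$x_1-1+(x_2m_2^2+x_3m_3^2-2u_1)/\Delta$. The term $x_1-1$ drops out of
the flavor sum, and so
\be
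\Phi_{123}=\sum_{ijk}\int_x\frac{t_0(x_2m_2^2+x_3m_3^2-2u_1)
-(x_2+x_3)t_1m_2m_3+x_1m_1(t_2m_3+t_3m_2)}{\Delta}.
\label{chiral}
\ee

In the doubled notation each mass insertion is a factor $\M$. Since
$\Xi\M=-\M\Xi$, passing to the eigenbasis of $\M$ makes the replacement
\be
(t_0,\ t_1m_2m_3,\ t_2m_3m_1,\ t_3m_1m_2)\to
\re\!\big[(\Xi G^1)_{jk}G^2_{ki}G^3_{ij}\big]\,
(1,\ -\mu_j\mu_k,\ \mu_k\mu_i,\ \mu_i\mu_j).
\ee
The mass terms then factorize, and Eq.~(\ref{chiral}) becomes
Eq.~(\ref{master}). If leg 2 is a real photon, then $\Phi_{213}=0$,
because $p_2^2=0$ and $[G^\gamma,\M]=0$. If it is a $Z$, then
$\Phi_{213}=\Phi_{123}$. Equation~(\ref{two}) now yields Eq.~(\ref{HF}).

\section{Expansion for vector-like fermions}
\label{app:vl}
For $m_Z\to0$, Eqs.~(\ref{master}) and (\ref{goldstone}) give
\be
\Phi_{AB}=\sum_{ijk}\re\!\big[\Omega_{jk}G^A_{ki}G^B_{ij}\big]
J(\mu_i,\mu_j,\mu_k),\qquad
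J=\int_x\frac{x_1\mu_i+x_2\mu_j+x_3\mu_k}{\Delta_0-x_1x_2s-i0}.
\ee
Here $\Omega=\Xi[G^Z,\delta\M]$ is Hermitian, and $\delta\M$ is the part
of $\M$ proportional to $v$. In the unperturbed basis
$(\psi_{nL}\pm\psi_{nR})/\sqrt2$ the matrices $G^V$ are diagonal, while
$\Omega$ has no diagonal entries. There is thus no term of order $v$.

At order $v^2$ we insert $\delta\M$ once on one of the three lines. By
first order perturbation theory this replaces $J$ by its divided
difference in the corresponding argument \cite{bhatia}. The trace closes
only if $\Omega$ and $\delta\M$ connect the same two states. For states
with eigenvalues $\mu=\eta M$ and $\mu'=\eta'M'$, where
$\eta,\eta'=\pm1$,
\be
\delta\M_{01}=\tfrac12(\eta'd_L+\eta d_R),\qquad
\Omega_{01}=\tfrac14g_Z(\eta'd_L-\eta d_R).
\ee
Hence $\re(\Omega_{01}\delta\M_{10})=g_Z(|d_L|^2-|d_R|^2)/8$ for all four
choices of signs. For $(j,k)=(0,1)$, the insertions on lines 3, 1 and 2
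multiply this by
\be
\frac{A_0B_0(J_{001}-J_{000})+A_1B_0(J_{101}-J_{001})
+A_1B_1(J_{111}-J_{101})}{\mu'-\mu}.
\ee
The case $(j,k)=(1,0)$ follows by exchanging the two fields. The averages
of $\mu/(\mu'-\mu)$ and $\mu'/(\mu'-\mu)$ over the signs are
$M^2/(M'^2-M^2)$ and $M'^2/(M'^2-M^2)$. The sum over signs therefore
turns $J/(\mu'-\mu)$ into $4I/(M'^2-M^2)$, which gives Eq.~(\ref{v2}).
Equal masses follow by continuity. A Majorana field pairs with a Dirac
field and with its conjugate. The two contributions are equal and cancel
the factor $1/2$, so such a pair is counted once.

Let $\delta=(1-y)M^2+yM'^2$. At $s=0$ the slopes of $I_{000}$ and
$I_{111}$ are $1/(24M^2)$ and $1/(24M'^2)$. The other slopes are
$\int_0^1\varphi\,dy/\delta$, with
\be
\varphi_{001}=\tfrac16(1-y)^3,\quad\varphi_{010}=\tfrac12y(1-y)^2,\quad
\varphi_{101}=\tfrac12y^2(1-y),\quad\varphi_{110}=\tfrac16y^3 .
\ee
Each $\varphi$ integrates to $1/24$. After one integration by parts, the
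slope of the coefficient of $A_nB_{n'}$ inside the braces of
Eq.~(\ref{v2}) is $-\frac1{12}(M'^2-M^2)\int_0^1P_{nn'}dy/\delta^2$, where
\be
\begin{aligned}
P_{00}&=12\int_y^1(\varphi_{001}+\varphi_{010}),&\qquad
P_{10}&=12\int_0^y(\varphi_{001}-\varphi_{101}),\\
P_{11}&=12\int_0^y(\varphi_{101}+\varphi_{110}),&
P_{01}&=12\int_0^y(\varphi_{010}-\varphi_{110}).
\end{aligned}
\ee
These are the polynomials (\ref{P}), and Eq.~(\ref{dim8}) follows.

Since the weights are non-negative and add up to one,
$|\sum w_{nn'}A_nB_{n'}|^2\le(A_0^2+A_1^2)(B_0^2+B_1^2)$. Also
\be
\sum_{\rm pairs}\frac{\big||d_L|^2-|d_R|^2\big|}{M^2M'^2}(A_0^2+A_1^2)
\le\omega\sum_\psi\frac{A_\psi^2}{M_\psi^2}
=\frac{60\pi^2\omega}{m_W^2}E_A ,
\ee
where we used Eq.~(\ref{E}) at zero mixing. The Cauchy-Schwarz inequality
for the sum over pairs, with $m_W=c_Wm_Z$, gives Eq.~(\ref{bound8}).

\section{Proof of the bound}
\label{app:bound}
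For two non-zero signed masses $\mu,\mu'$ put
\be
\delta=(1-y)\mu^2+y\mu'^2,\qquad \lambda=(1-y)\mu+y\mu',\qquad
\Sigma=\mu^2+\mu'^2 .
\ee
Unmarked integrals run over $0\le y\le1$. Up to a polynomial of first
degree in $s$, the standard one loop self energy is
\be
\Pi_{VV}=-\frac1{8\pi^2}\sum_{ij}|G^V_{ij}|^2\int
\big[2y(1-y)s-\delta+\mu\mu'\big]\ln\big[\delta-y(1-y)s\big],
\ee
with $(\mu,\mu')=(\mu_i,\mu_j)$. Its $s^2$ term gives
\be
E_V=\frac{m_W^2N_V^2}{16\pi^2},\quad
N_V^2=\sum_{ij}|G^V_{ij}|^2\rho(\mu_i,\mu_j),\quad
\rho(\mu,\mu')=\int y^2(1-y)^2
\Big(\frac3\delta+\frac{\mu\mu'}{\delta^2}\Big).
\label{E}
\ee
In particular $\rho(\mu,\mu)=2/(15\mu^2)$.

In each block, subtract from the first factor $G^Z$ of Eq.~(\ref{kappa})
the midpoint of its spectrum. This replaces $\Xi G^Z$ by a Hermitian
matrix $X$ with operator norm $\|X\|\le g_Z\tau/2$. Equation~(\ref{bound})
therefore follows from
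\be
|S_{AB}|\le C_{AB}\|X\|N_AN_B,\qquad
S_{AB}=\re\sum_{ijk}X_{jk}G^A_{ki}G^B_{ij}K(\mu_i,\mu_j,\mu_k).
\label{goal}
\ee
It is enough to treat one block, since blocks are combined by the
Cauchy-Schwarz inequality. The Majorana factor $1/2$ multiplies both
sides.

Write $\rho=\rho_0\pm\rho_1$, where $\rho_0$ and $\rho_1$ are the moduli
of the two terms in Eq.~(\ref{E}) and the sign is that of $\mu\mu'$. We
need three estimates,
\be
\rho_0\ge\frac1{5\Sigma},\qquad \rho_1\le\frac{\rho_0}3,\qquad
\int\frac{(1-y)^2}{\delta^2}\le\frac1{\mu^2\Sigma}.
\label{est}
\ee
The first is Jensen's inequality. For the second, put $y/(1-y)=e^{2t}$,
$f={\rm sech}\,t$ and $g={\rm sech}(t+\ln|\mu'/\mu|)$. Then $\rho_0/3$
and $\rho_1$ are the integrals of $f^5g$ and $f^4g^2$ over the real line,
divided by $32|\mu\mu'|$. Now $f^4g^2=(f^5g)^{3/4}(fg^5)^{1/4}$, and
$f^5g$ and $fg^5$ have equal integrals by reflection. H\"older's
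inequality gives the claim. For the third, put $u=y/(1-y)$ and use
$(1+u)(\mu^2+u\mu'^2)\ge\mu^2+u\Sigma$. Note that
$\rho\ge\frac23\rho_0>0$ for either sign.

\begin{enumerate}
\item {\em The vertex $\gamma^\star Z\gamma$.} Here $i=j=k$,
$|X_{ii}|\le\|X\|$ and $K(\mu,\mu,\mu)=\frac58\rho(\mu,\mu)$. This gives
$C_{\gamma\gamma}=5/8$.

\item {\em The vertex $Z^\star Z\gamma$.} Here $i=k$. Suppose that
\be
K(\mu,\mu',\mu)^2\le C^2\rho(\mu,\mu)\rho(\mu,\mu').
\label{point}
\ee
Then
$|S_{\gamma Z}|^2\le C^2N_Z^2\sum_{jk}|X_{jk}|^2e^2Q_k^2\rho(\mu_k,\mu_k)$
by the Cauchy-Schwarz inequality. Since $\sum_j|X_{jk}|^2\le\|X\|^2$,
Eq.~(\ref{goal}) holds with the constant $C$.

The identity $(\mu+\mu')\lambda=\delta+\mu\mu'$ gives
\be
K(\mu,\mu',\mu)=\frac12\int y(1-y)^2
\Big(\frac1\delta+\frac{\mu\mu'}{\delta^2}\Big)=K_0\pm K_1 ,
\ee
where $K_0$ and $K_1$ are again the moduli of the two terms. By the
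Cauchy-Schwarz inequality, $\delta\ge(1-y)\mu^2$ and Eq.~(\ref{est}),
\be
K_0^2\le\frac{\rho_0}{12}\int\frac{(1-y)^2}{\delta}
\le\frac{\rho_0/3}{8\mu^2},\qquad
K_1^2\le\frac{\rho_1|\mu\mu'|}{4\mu^2\Sigma}\le\frac{\rho_1}{8\mu^2}.
\ee
For equal signs, $\rho_1\le\rho_0/3$ implies
$(\sqrt{\rho_0/3}+\sqrt{\rho_1})^2\le\rho$, so $K^2\le\rho/(8\mu^2)$. For
opposite signs, $K^2\le\max(K_0^2,K_1^2)\le\rho/(16\mu^2)$. Since
$1/8<2/15$, Eq.~(\ref{point}) holds with $C=1$.

\item {\em The vertex $\gamma^\star ZZ$.} Here $i=j$. The same argument
applies, with the kernel
\be
K(\mu,\mu,\mu')=\frac16\int(1-y)^3
\Big(\frac1\delta+\frac{\mu\mu'}{\delta^2}\Big)=K_0\pm K_1 .
\ee
Let $b=1/(6\sqrt{\mu^2\Sigma})$. The last estimate in Eq.~(\ref{est})
gives $K_1\le b$ and, with the Cauchy-Schwarz inequality,
$K_0\le b/\sqrt5$. For equal signs $\rho\ge1/(5\Sigma)$, and we may take
$C=\frac16(1+1/\sqrt5)\sqrt{75/2}<3/2$. For opposite signs $|K|\le b$ and
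$\rho\ge2/(15\Sigma)$, and we may take $C=5/4$. Thus $C_{Z\gamma}=3/2$
is valid.

\item {\em The vertex $Z^\star ZZ$.} All three flavors can differ, and a
pointwise estimate would leave a factor that grows with the number of
fermions. We therefore factorize the kernel, which is the usual way to
bound a Schur multiplier \cite{schur}.

Exchanging $j$ and $k$ conjugates the product of couplings, so $K$ may be
replaced by its part $K_s$ symmetric in $\mu_2,\mu_3$. Let
$\delta_n,\lambda_n$ denote $\delta,\lambda$ at
$(\mu,\mu')=(\mu_1,\mu_n)$. Integrating Eq.~(\ref{K}) at fixed $x_1=1-y$
gives
\be
K_s=\frac12\int y(1-y)\left\{
\frac{\ln(\delta_2/\delta_3)}{\mu_2^2-\mu_3^2}
+\frac{\lambda_2\lambda_3-(1-y)\mu_1^2}{\delta_2\delta_3}\right\}.
\ee
The first term in the braces vanishes at $y=0$ and has derivative
$\mu_1^2/(\delta_2\delta_3)$. Integrating it by parts, we obtain
\be
K_s=\frac1{12}\int
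\frac{6y(1-y)\lambda_2\lambda_3+(1-y)^2(1-4y)\mu_1^2}{\delta_2\delta_3}.
\ee
For fixed $i$ and $y$, define vectors $\phi_k=G^Z_{ki}\lambda/\delta$ and
$\chi_k=G^Z_{ki}\mu/\delta$, with $(\mu,\mu')=(\mu_i,\mu_k)$. Then
\be
S_{ZZ}=\frac1{12}\sum_i\int\Big\{6y(1-y)\,\phi^\dagger X\phi
+(1-y)^2(1-4y)\,\chi^\dagger X\chi\Big\}.
\ee
Since $|1-4y|\le1-4y+8y^2$, it follows that
$|S_{ZZ}|\le\|X\|\sum_{ik}|G^Z_{ki}|^2\,\bar\rho(\mu_i,\mu_k)$, where
\be
12\,\bar\rho=\int
\frac{6y(1-y)\lambda^2+(1-y)^2(1-4y+8y^2)\mu^2}{\delta^2}.
\ee
This integrand equals
\be
\frac{12y^2(1-y)^2\mu\mu'}{\delta^2}+\frac{4y^2(1-y)(5-4y)}{\delta}
+\frac{d}{dy}\,\frac{y(1-y)^2(1+2y-4y^2)}{\delta},
\ee
as one checks by multiplying by $\delta^2$ and comparing the coefficients
of $\mu^2$, $\mu\mu'$ and $\mu'^2$. The total derivative integrates to
zero, so
\be
\rho-\bar\rho=\frac13\int y^2(4-5y)\,h(y),\qquad h(y)=\frac{1-y}{\delta}.
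\ee
The function $h$ is non-negative and decreasing, and $y^2(4-5y)$ changes
from positive to negative at $y=4/5$. Hence
\be
\rho-\bar\rho\ge\frac{h(4/5)}{3}\int y^2(4-5y)=\frac{h(4/5)}{36}>0 .
\ee
This gives $|S_{ZZ}|\le\|X\|N_Z^2$ and completes the proof.
\end{enumerate}

\end{document}
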